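\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Int}{\operatorname{Int}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title{On asymptotic stability of multidimensional scalar shock waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that uniformly non-characteristic shock waves of a multidimensional scalar conservation law are asymptotically stable in $L^1$ for an arbitrary $C^1$ flux, which makes a theorem of D.~Serre unconditional. Under a mild nonlinearity assumption we show that all shock waves, characteristic ones included, are asymptotically stable in the uniformly local $L^1$ norm.
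\end{abstract}

\section{Introduction}

Let $\Pi=(0,+\infty)\times\R^n$. This paper concerns the large time behavior of solutions to the Cauchy problem
\begin{equation}\label{1}
u_t+\div_x\varphi(u)=0 \ \mbox{ in } \Pi, \qquad u(0,x)=u_0(x)\in L^\infty(\R^n),
\end{equation}
with a flux $\varphi\in C^1(\R,\R^n)$. We write $a\vee b=\max(a,b)$, $a\wedge b=\min(a,b)$, $a^+=a\vee 0$, and we use Kruzhkov's notion of solution \cite{Kr} in the following form.

\begin{definition}
A function $u\in L^\infty(\Pi)\cap C([0,+\infty),L^1_{loc}(\R^n))$ is an entropy solution (e.s.) of (\ref{1}) if $u(0)=u_0$, the equation holds in $\D'(\Pi)$, and
\begin{equation}\label{entr}
((u-k)^+)_t+\div_x[\varphi(u\vee k)-\varphi(k)]\le 0 \ \mbox{ in } \D'(\Pi), \quad \forall k\in\R.
\end{equation}
\end{definition}

The following facts hold for every locally Lipschitz flux, see \cite{Kr,Daf}. There is a unique e.s. $u(t)=S_tu_0$. Disturbances propagate at a speed not exceeding the Lipschitz constant of the flux on the range of the data, and $S_t$ is continuous on uniformly bounded sets for the $L^1_{loc}$ topology. Any two e.s. satisfy the Kato inequality
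\begin{equation}\label{kato}
\mu:=-((u-v)^+)_t-\div_x[\varphi(u\vee v)-\varphi(v)]\ge 0.
\end{equation}
Consequently $\int (u(t)-v(t))^+dx$ does not increase, and the total mass of the measure $\mu$ is at most $\int(u_0-v_0)^+dx$. In particular, $S_t$ preserves order and contracts $L^1$ distances, on $\R^n$ as well as on tori. If $u_0-v_0\in L^1$, then $\int(u(t)-v(t))dx$ is constant.

We are interested in waves joining two constant states. After an affine change of $u$, passage to the frame moving with the Rankine--Hugoniot velocity, and subtraction of a constant from the flux, the states are $0$ and $1$, and
$$
\varphi(0)=\varphi(1)=0.
$$
This normalization is kept throughout.

\begin{definition}
A shock is a stationary e.s. $U=U(x)$ with values in $\{0,1\}$.
\end{definition}

If $\chi$ is an indicator function, $b>0$ and $\sigma=\varphi(b)/b$, direct substitution in (\ref{entr}) shows that $b\chi(x-\sigma t)$ is an e.s. if and only if
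\begin{equation}\label{two}
(\varphi(k)-k\sigma)\cdot\nabla\chi\ge0 \quad \forall k\in(0,b).
\end{equation}
Let $K$ be the closed convex cone generated by $\varphi([0,1])$. By (\ref{two}) with $b=1$, the shocks are exactly the indicator functions that are nondecreasing along all vectors of $K$. In particular, maxima and minima of shocks are shocks. We always assume that at least one planar shock satisfies the strict Oleinik and Lax inequalities, that is, for some $\nu\in\R^n$
\begin{equation}\label{O}
\nu\cdot\varphi(s)>0 \ \mbox{ for } 0<s<1, \qquad \nu\cdot\varphi'(0)>0>\nu\cdot\varphi'(1).
\end{equation}
Then $|\varphi(s)|\le C\,\nu\cdot\varphi(s)$ on $[0,1]$, and hence $|\xi|\le C\,\nu\cdot\xi$ on $K$. A shock with a Lipschitz front is called uniformly non-characteristic if its unit normals, directed towards the state $1$, stay in a compact set $\mathcal N$ of vectors satisfying (\ref{O}).

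For $n=1$ the stability of shocks is a classical subject going back to Il'in and Oleinik \cite{IO}, see also \cite{Daf}. For $n>1$ the fronts need not be planar, and a perturbed shock can only be expected to approach another shock. This problem was studied by D.~Serre \cite{Se}, who described the non-planar shocks and proved the asymptotic stability of the uniformly non-characteristic ones. His result is unconditional for the multidimensional Burgers equation, for which the dispersive estimates of \cite{SeSi} are available. For a general flux it is conditional, the missing point being control of the part of the solution that lies outside the interval between the end states. Characteristic shocks are not covered in \cite{Se}, and we know of no general stability theorem for them, even for the Burgers equation.

We treat both questions by adapting an idea of E.\,Yu.~Panov \cite{Pa}. To prove the decay of localized solutions in the norm
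$$
\|u\|_X=\sup_{y\in\R^n}\int_{|x-y|<1}|u(x)|dx,
$$
he majorized the initial function by the supremum of its translates over a large generic lattice, and then applied the following result \cite[Theorem~1.3]{PaNHM}. In it $L$ is a lattice, $P$ is its fundamental cell, and $L'=\{\xi: \xi\cdot e\in\Z \ \forall e\in L\}$.

\begin{theorem}[Panov]\label{thP}
Let $v$ be the e.s. for a continuous flux $\psi$ and a bounded $L$-periodic initial function with mean value $b$. If for each $\xi\in L'\setminus\{0\}$ the function $\xi\cdot\psi$ is affine in no neighborhood of $b$, then $\int_P|v(t,x)-b|dx\to0$ as $t\to+\infty$.
\end{theorem}

In place of uniform non-characteristicity we need only a condition on the front at infinity: for some closed convex cone $\C$ and points $x^\pm$,
\begin{equation}\label{N}
K\setminus\{0\}\subset\Int\C, \qquad U=1 \mbox{ a.e. on } x^++\C, \qquad U=0 \mbox{ a.e. on } x^--\C.
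\end{equation}
A uniformly non-characteristic shock satisfies (\ref{N}) with $\C=\{\xi: \xi\cdot\nu'\ge0 \ \forall\nu'\in\mathcal N\}$, because it is nondecreasing along this cone. Our first result solves Serre's problem, with no nondegeneracy assumption on the flux.

\begin{theorem}\label{th1}
Assume (\ref{O}). Let $U$ be a shock and let $u$ be an e.s. of (\ref{1}) with $u_0-U\in L^1(\R^n)$. Then, as $t\to+\infty$, $u(t)$ converges in $L^1_{loc}(\R^n)$ to a shock $\hat U$, and $\|\hat U-U\|_1\le\|u_0-U\|_1$. If $U$ satisfies (\ref{N}), then
$$
\lim_{t\to+\infty}\|u(t)-\hat U\|_1=0.
$$
\end{theorem}

The second result applies to every shock. It requires that
\begin{equation}\label{GN}
\varphi \mbox{ is not affine on } (-\varepsilon,0) \mbox{ nor on } (1,1+\varepsilon), \mbox{ for any } \varepsilon>0,
\end{equation}
and that no tangent to the graph of $\varphi$ at an intermediate state passes through an end state:
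\begin{equation}\label{H}
\varphi(s)\ne s\varphi'(s), \qquad \varphi(s)\ne(s-1)\varphi'(s) \qquad \forall s\in(0,1).
\end{equation}

\begin{theorem}\label{th2}
Assume (\ref{O}), (\ref{GN}) and (\ref{H}). Then for every shock $U$ and every e.s. $u$ with $u_0-U\in L^1(\R^n)$, the limit shock $\hat U$ of Theorem~\ref{th1} satisfies
$$
\lim_{t\to+\infty}\|u(t)-\hat U\|_X=0.
$$
\end{theorem}

All three assumptions hold if some linear combination of the components of $\varphi$ is strictly convex near $[0,1]$. Thus Theorem~\ref{th2} covers all shocks of the multidimensional Burgers equation.

Condition (\ref{N}) cannot be omitted from the $L^1$ statement. Let $U$ be a planar shock whose front is parallel to some $\xi\in K\setminus\{0\}$. Then $\hat U-U$ is integrable and nondecreasing along $\xi$, so $\hat U=U$. By conservation of mass, $L^1$ convergence fails whenever $\int(u_0-U)dx\ne0$. Hence a planar shock is asymptotically stable in $L^1$ exactly when it is non-characteristic.

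Neither of the additional assumptions of Theorem~\ref{th2} can be dropped. If (\ref{GN}) fails, one of the constant shocks $0$, $1$ carries linear traveling waves, as observed in \cite{Pa}. Concerning (\ref{H}), let $n=2$ and $\varphi_1(s)=s(1-s)(s-\frac12)^2$. Let $\varphi_2$ be positive on $(0,1)$, with $\varphi_2(s)=s$ on $[0,\frac12]$, $\varphi_2(1)=0$ and $\varphi_2'(1)<0$. Then (\ref{O}) and (\ref{GN}) hold, but
$$
u=\one_{\{x_1>0\}}+\tfrac12\one_{\{-1<x_1<0,\ 0<x_2-t<1\}}
$$
is an e.s. which has no limit in $X$.

The periodic majorants of \cite{Pa} enter through Lemma~\ref{env}. The additional observation there is that they turn a family of data which may spread out to infinity into a compact family on one torus. This gives uniform decay and a Liouville property, which we apply both to $\varphi$ and to an auxiliary flux governing the motion of mass along a characteristic front. Trapping a solution between two stationary waves is a standard device \cite{OR,Se}.

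\section{Proof of the main results}
\subsection{Auxiliary lemmas}

\begin{lemma}\label{env}
Let $S_t$ correspond to a locally Lipschitz flux $\psi$, let $k\in\R$, and put
$$
\beta=\sup\{b\ge k: \psi \mbox{ is affine on } [k,b]\}.
$$
Let $\G$ be a family of nonnegative functions, bounded in $L^1(\R^n)$ and in $L^\infty(\R^n)$, such that
$$
\omega(\rho):=\sup_{g\in\G}\sup_{|h|\le\rho}\|g(\cdot+h)-g\|_1\to0 \quad\mbox{as } \rho\to0.
$$
Then for every $b'>\beta$
\begin{equation}\label{unif}
\lim_{t\to+\infty}\ \sup_{g\in\G}\int (S_t(k+g)-b')^+dx=0.
\end{equation}
In particular, if $z$ is an e.s. defined for all $t\in\R$ and $\{z(t)-k: t\in\R\}$ is such a family, then $z\le\beta$.
\end{lemma}

\begin{proof}
There is $b\in(k,b')$ such that $\psi$ is affine in no neighborhood of $b$, since otherwise $\psi$ would be affine on $[k,b']$. The vectors $\xi$ for which $\xi\cdot\psi$ is affine near $b$ form a proper linear subspace $Y$. Almost every matrix $A$ is invertible and satisfies $A\xi\notin Y$ for all $\xi\in\Z^n\setminus\{0\}$. So, as in \cite{Pa}, there is a lattice $L$ with $L'\cap Y=\{0\}$. Dilating $L$, we may assume that $\|g\|_1\le(b-k)|P|$ for all $g\in\G$.

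For $g\in\G$ set
$$
g^*(x)=\sup_{e\in L}g(x+e), \qquad v_g=g^*-\frac1{|P|}\int_Pg^*dx+b.
$$
Estimating suprema by sums, we get
$$
\int_Pg^*dx\le\|g\|_1, \qquad \int_P|g^*(x+h)-g^*(x)|dx\le\|g(\cdot+h)-g\|_1.
$$
The first inequality gives $v_g\ge k+g$. By the second one and the Kolmogorov--Riesz criterion, the uniformly bounded functions $v_g$ form a precompact subset of $L^1(\R^n/L)$. Each of them has mean value $b$, so Theorem~\ref{thP} applies to it. Since $S_t$ is a contraction of $L^1(\R^n/L)$, a finite net argument gives
$$
\delta(t):=\sup_{g\in\G}\int_P|S_tv_g-b|dx\to0 \quad\mbox{as } t\to+\infty.
$$

Let $z=S_t(k+g)$, and let $z_\rho(x)$ be the average of $z$ over the ball of radius $\rho$ centered at $x$. As $z\le S_tv_g$, we have $z_\rho\le b+C(\rho,L)\delta(t)\le b'$ for all $t\ge T(\rho)$, with $T(\rho)$ independent of $g$. For such $t$, by $L^1$ contraction,
$$
\int(z-b')^+dx\le\|z-z_\rho\|_1\le\omega(\rho).
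$$
This proves (\ref{unif}). The last assertion follows from $z(t)=S_Tz(t-T)$ on letting $T\to+\infty$.
\end{proof}

In the rest of this subsection we assume (\ref{O}), $U$ is a shock, $u$ is an e.s. with $u_0-U\in L^1$, and $\tilde u=u^+\wedge1$. The substitution
\begin{equation}\label{sym}
u(t,x)\mapsto1-u(t,-x), \qquad U(x)\mapsto 1-U(-x), \qquad \varphi(s)\mapsto\varphi(1-s)
\end{equation}
preserves the equation, the cone $K$ and conditions (\ref{O})--(\ref{H}). It exchanges the roles of the two states.

\begin{lemma}\label{over}
As $t\to+\infty$, $u(t)-\tilde u(t)\to0$ in $L^1_{loc}$. The convergence holds in $L^1$ under condition (\ref{N}), and in $X$ under condition (\ref{GN}).
\end{lemma}

\begin{proof}
By (\ref{sym}) it suffices to consider $(u-1)^+$. Apply Lemma~\ref{env} with $\psi=\varphi$, $k=1$ and the single function $g=(u_0-1)^+$. Since $u(t)\le S_t(1+g)$,
\begin{equation}\label{top}
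\int(u(t)-b)^+dx\to0 \quad \forall b>\beta.
\end{equation}
Under (\ref{GN}) we have $\beta=1$, and convergence in $X$ follows.

Put $a=\varphi'(1)$ and $N=2\vee\|u_0\|_\infty$. Then $a\ne0$, and $-a=\lim_{s\uparrow1}\varphi(s)/(1-s)\in K$. Fix $\delta\in(0,|a|)$. If (\ref{N}) holds, take $\delta$ so small that the closed ball of radius $3N\delta$ centered at $-a$ lies in $\C$. Choose $b\in(1,N]$ such that
$$
|\varphi'-a|\le\delta \mbox{ on } [1,b], \qquad \int(u(t)-b)^+dx\to0.
$$
If $\beta\ge N$, we may take $b=N$. Otherwise, by (\ref{top}), any $b$ slightly larger than $\beta$ will do.

Given $\varepsilon>0$, choose $T$ and then a ball $B$ such that $\int(u(T)-b)^+dx<\varepsilon$ and $\int_{\R^n\setminus B}|u(T)-U|dx<\varepsilon$. Let $v_0=b$ on $B$, $v_0=U$ outside $B$, and $v(t)=S_tv_0$. Then
\begin{equation}\label{uv}
\int(u(T+t)-v(t))^+dx\le2\varepsilon \quad \forall t\ge0.
\end{equation}
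Compare $v$ with $S_t(v_0\vee1)$ and use finite propagation speed in the frame moving with velocity $a$. This shows that $v(t)\le1$ outside the set
$$
B_t=\{x_0+ta': x_0\in B,\ |a'-a|\le\delta\}.
$$
These sets leave every compact set as $t\to+\infty$. Together with (\ref{uv}), this proves convergence in $L^1_{loc}$.

Now assume (\ref{N}), and let $\sigma=\varphi(b)/b$. We have $b\sigma=(b-1)a_1$ with $|a_1-a|\le\delta$. Hence $-\sigma\in\C$, and
\begin{equation}\label{rel}
|b(\sigma-a')+a|\le2N\delta \quad\mbox{whenever } |a'-a|\le\delta.
\end{equation}
It follows that $\varphi(s)-s\sigma\in\C$ for all $s\in[0,b]$. Indeed, for $s\le1$ both $\varphi(s)$ and $-s\sigma$ belong to $\C$. For $s\ge1$ we have $\varphi(s)-s\sigma=(b-s)(\sigma-a')$ with $|a'-a|\le\delta$, and (\ref{rel}) applies. By (\ref{two}), the function which equals $0$ on $y+\sigma t-\C$ and $b$ elsewhere is an e.s. for each $y\in\R^n$.

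Take $y=x^-+\lambda a$, $\lambda>0$, so that $y-\C\subset x^--\C$. The cone $\C$ is not the whole space, so it lies in a half-space, and $-a\in\Int\C$. Therefore $y-\C$ misses $B$ for large $\lambda$. Then $v_0=0$ on $y-\C$, and by comparison $v(t)=0$ on $y+\sigma t-\C$. For $x=x_0+ta'\in B_t$ and large $t$, (\ref{rel}) gives
$$
y+\sigma t-x=\frac tb\Bigl[b(\sigma-a')+\frac{b(y-x_0)}t\Bigr]\in\C.
$$
Thus $v(t)=0$ on $B_t$, and so $v(t)\le1$ everywhere, for large $t$. By (\ref{uv}), $\limsup_{t\to+\infty}\int(u(t)-1)^+dx\le2\varepsilon$.
\end{proof}

\begin{lemma}\label{trunc}
For every $\varepsilon>0$ there are $T>0$ and an e.s. $v$, defined for $t\ge T$, such that $0\le v\le1$ and $\|v(t)-\tilde u(t)\|_1\le\varepsilon$ for all $t\ge T$.
\end{lemma}

\begin{proof}
The function $m(t)=\int(u(t)-1)^+dx$ is finite and nonincreasing. Choose $T_1$ with $m(T_1)-m(+\infty)<\varepsilon/2$, and let $v_1(t)=S_{t-T_1}(u(T_1)\wedge1)$. Then $v_1\le u\wedge1$, and $\int(u(t)-v_1(t))dx=m(T_1)$ by conservation of mass. Hence
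$$
\|u(t)\wedge1-v_1(t)\|_1=m(T_1)-m(t)<\varepsilon/2.
$$
The symmetric argument applied to $v_1$ gives $T\ge T_1$ such that $v(t)=S_{t-T}(v_1(T)^+)$ satisfies $\|v(t)-v_1(t)^+\|_1<\varepsilon/2$ for $t\ge T$. It remains to note that $|v_1^+-\tilde u|\le|v_1-u\wedge1|$.
\end{proof}

\begin{lemma}\label{loc}
If $0\le u\le1$, then $u(t)$ converges in $L^1_{loc}$ to a shock.
\end{lemma}

\begin{proof}
Since $|\varphi(u)|=|\varphi(u)-\varphi(U)|\le C|u-U|$ is integrable in $x$, we may test the equation for $u-U$ with $\arctan(\nu\cdot x)$. This gives
$$
\int_0^\infty\!\!\int\frac{\nu\cdot\varphi(u)}{1+(\nu\cdot x)^2}\,dxdt\le\pi\|u_0-U\|_1.
$$
By (\ref{O}), for every ball $B$
\begin{equation}\label{flux}
\int_0^\infty\!\!\int_B|\varphi(u)|\,dxdt<+\infty.
\end{equation}
The equation then shows that $u(t)$ has a limit $\hat u$ in $\D'(\R^n)$.

Let $0\le f\in C_0^\infty(\R^n)$, and apply (\ref{kato}) to $u$ and $u(\cdot,\cdot+h)$ in both orders. For $t\ge T$, $|h|\le1$ and a sufficiently large ball $B$, we obtain
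\begin{multline*}
\int|u(t,x+h)-u(t,x)|f\,dx\\
\le\int|u(T,x+h)-u(T,x)|f\,dx+C_f\int_T^\infty\!\!\int_B|\varphi(u)|\,dxdt.
\end{multline*}
The last term is small for large $T$, and $\{u(t):t\le T\}$ is compact in $L^1_{loc}$. Hence the whole trajectory is precompact, and $u(t)\to\hat u$ in $L^1_{loc}$. By continuity of $S_\tau$, the limit is a stationary e.s. By (\ref{flux}), $\varphi(\hat u)=0$ a.e., so $\hat u$ takes only the values $0$ and $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}

For $\varepsilon>0$, let $v$ be given by Lemma~\ref{trunc}. Then $v(T)-U\in L^1$, so by Lemma~\ref{loc} $v(t)$ converges locally to a shock $\hat v$. Since $\varepsilon$ is arbitrary, $\tilde u(t)$ converges in $L^1_{loc}$ to a function $\hat U$, and by Fatou's lemma
\begin{equation}\label{hat}
\|\hat U-\hat v\|_1\le\varepsilon.
\end{equation}
Thus $\hat U$ is a limit of shocks, and so it is a shock. By Lemma~\ref{over}, $u(t)\to\hat U$ in $L^1_{loc}$. Contraction and Fatou's lemma give $\|\hat U-U\|_1\le\|u_0-U\|_1$.

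Assume (\ref{N}), and fix $\varepsilon>0$. By Lemma~\ref{over} there are $T$ and a ball $B$ such that $\|u(T)-\tilde u(T)\|_1<\varepsilon$ and $\int_{\R^n\setminus B}|u(T)-U|dx<\varepsilon$. Consider the shocks
$$
U_1=U\vee\one_{B+K}, \qquad U_2=U\wedge(1-\one_{B-K}).
$$
The unit vectors of $K$ form a compact subset of $\Int\C$. Therefore the sets $(B+K)\setminus(x^++\C)$ and $(B-K)\setminus(x^--\C)$ are bounded, and $U_1=U_2=U$ outside some ball $B'$. As $U_1=1$ and $U_2=0$ on $B$, for all $t\ge T$ we have
$$
\int_{\R^n\setminus B'}|u(t)-U|dx\le\int\bigl[(u(T)-U_1)^++(U_2-u(T))^+\bigr]dx\le2\varepsilon.
$$
The same bound holds for $\hat U-U$. Combined with convergence in $L^1(B')$, this yields $\limsup_{t\to+\infty}\|u(t)-\hat U\|_1\le4\varepsilon$, and the theorem follows.

\subsection{Proof of Theorem~\ref{th2}}

\textit{Reductions.}
By Lemmas~\ref{over}, \ref{trunc}, estimate (\ref{hat}) and the inequality $\|\cdot\|_X\le\|\cdot\|_1$, it suffices to treat solutions with $0\le u\le1$. From now on only (\ref{O}) and (\ref{H}) are used.

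We may also assume that $\Int K\ne\emptyset$. Indeed, let $H$ be the linear span of $K$. Since $\varphi([0,1])\subset H$, uniqueness shows that $u$ is obtained by solving the equation on each slice $H+x''$, $x''\in H^\perp$. On almost every slice $U$ is a shock and $u_0-U$ is integrable, and (\ref{O}), (\ref{H}) hold in $H$. Suppose that the result is known in $H$. Then the $X$-distance within the slice between $u(t)$ and its limit tends to $0$, and it is bounded by $2\|u_0-U\|_{L^1(H+x'')}$. Integrating in $x''$, we get convergence in $X$ by the dominated convergence theorem.

As $\Int K\ne\emptyset$, every nonconstant shock is the indicator of the epigraph of a Lipschitz function over a fixed hyperplane, with Lipschitz constant depending only on $K$. Also, every $h\in\R^n$ is a difference of two vectors of $K$ of length at most $C|h|$.

Finally, replacing $U$ by $\hat U$, we may assume that
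\begin{equation}\label{toU}
u(t)\to U \ \mbox{ in } L^1_{loc}.
\end{equation}
Suppose that the theorem is false. Then there are $\gamma>0$, $t_j\to+\infty$ and $x_j\in\R^n$ such that
\begin{equation}\label{contra}
\int_{|x|<1}|u(t_j,x_j+x)-U(x_j+x)|dx\ge\gamma.
\end{equation}

\textit{Step 1. A limit solution.}
Let $p=u_0-U$ and $\omega(h)=\|p(\cdot+h)-p\|_1$. For $h\in K$ we have $U(\cdot+h)\ge U$, and hence by (\ref{kato})
\begin{equation}\label{mod}
\int(u(t,x)-u(t,x+h))^+dx\le\omega(h), \qquad h\in K.
\end{equation}
For a ball $B$ of radius $R$ and $h\in K$, $|h|\le 1$, it follows that
\begin{align*}
\int_B|u(t,x+h)-u(t,x)|dx&\le2\omega(h)+\Bigl|\int_B(u(t,x+h)-u(t,x))dx\Bigr|\\
&\le2\omega(h)+C_R|h|.
\end{align*}
So the translates of the functions $u(t)$, $t\ge0$, form a precompact set in $L^1_{loc}$. The same is true of the translates of $U$. Choose a subsequence along which $U(x_j+\cdot)$ and all $u(t_j-m,x_j+\cdot)$, $m=1,2,\ldots$, converge. Then
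$$
U(x_j+\cdot)\to V, \qquad u(t_j+t,x_j+\cdot)\to w(t) \quad \forall t\in\R,
$$
in $L^1_{loc}$, where $V$ is a shock and $w$ is an e.s. on $\R\times\R^n$ with $0\le w\le1$. By Fatou's lemma, $\|w(t)-V\|_1\le\|p\|_1$ and $w$ satisfies (\ref{mod}). By (\ref{contra}), $w(0)\ne V$.

Let $\Omega$ be the open set where $V=0$; it is a strict hypograph, or $\R^n$, or empty. Define
$$
E=\{\xi\in\R^n: \xi\cdot\nabla V=0 \mbox{ in } \D'(\R^n)\}, \qquad Z=\{s\in[0,1]:\varphi(s)\in E\}.
$$
Then $E$ is a linear subspace, $\Omega+E=\Omega$, and $Z$ is a closed set containing $0$ and $1$.

\medskip
\textit{Step 2. The function $w$ takes its values in $Z$ a.e.}
For each $h\in\R^n$ the function $U_h=U\vee U(\cdot+h)$ is a shock, and $U_h\ge U$. By (\ref{kato}) applied to $u$ and $U_h$,
$$
-[u(1-U_h)]_t-\div_x[\varphi(u)(1-U_h)]
$$
is a nonnegative measure on $\Pi$ of mass at most $\|p\|_1$. Its translates by $(t_j,x_j)$ therefore tend to zero locally. Passing to the limit and restricting to $\Omega$, we obtain
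$$
[w(1-V(x+h))]_t+\div_x[\varphi(w)(1-V(x+h))]=0 \quad\mbox{in } \D'(\R\times\Omega).
$$
Integrate this identity against $\kappa(h)$, where $\kappa\in C_0^\infty(\R^n)$. For the smooth function $\theta(x)=\int(1-V(x+h))\kappa(h)dh$ we get $(w\theta)_t+\div_x(\varphi(w)\theta)=0$. Since $w$ itself solves the equation, $\varphi(w)\cdot\nabla\theta=0$. In other words, for a.e. $(t,x)\in\R\times\Omega$,
$$
\int V(x+h)\,\varphi(w(t,x))\cdot\nabla\kappa(h)\,dh=0.
$$
Let $\kappa$ run through a countable dense set of test functions. We conclude that $\varphi(w(t,x))\in E$ for a.e. $(t,x)\in\R\times\Omega$. By (\ref{sym}), the same holds a.e. where $V=1$.

\medskip
\textit{Step 3. An equation along the front.}
Let $\psi$ be equal to $\varphi$ on $Z$, affine on each component of $[0,1]\setminus Z$, and zero outside $[0,1]$. This flux is Lipschitz and takes values in $E$.

The function $w$ is an e.s. for $\psi$. Indeed, $\psi(w)=\varphi(w)$ by Step~2, so the equation and the inequalities (\ref{entr}) with $k\in Z$ are unchanged. Suppose that $k=\lambda a+(1-\lambda)b$ lies in a component $(a,b)$ of $[0,1]\setminus Z$. Since $w\notin(a,b)$, inequality (\ref{entr}) for $\psi$ at the level $k$ is the same convex combination of the inequalities at the levels $a$ and $b$. The levels $k\notin[0,1]$ give nothing new.

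These relations contain space derivatives only along $E$. They may thus be multiplied by any bounded nonnegative function of $x$ that is invariant under $E$, as one sees by mollifying this function first. Consequently
$$
z=w(1-V)
$$
is also an e.s. for $\psi$ on $\R\times\R^n$, with $\|z(t)\|_1\le\|p\|_1$. For the same reason $\int z(t,x)V(x+h)dx$ does not depend on $t$.

For $h\in K$, monotonicity of $V$ gives
$$
(z(t,x)-z(t,x+h))^+\le(w(t,x)-w(t,x+h))^++z(t,x)V(x+h).
$$
As $z(t)$ is integrable, it follows that
\begin{align*}
\|z(t,\cdot+h)-z(t)\|_1&=2\int(z(t,x)-z(t,x+h))^+dx\\
&\le2\omega(h)+2\int z(0,x)V(x+h)dx.
\end{align*}
The right-hand side is independent of $t$, and it tends to $0$ with $h$ because $zV=0$. Writing an arbitrary small $h$ as a difference of small vectors of $K$, we see that $\{z(t)\}$ satisfies the assumptions of Lemma~\ref{env} with $k=0$. Therefore
\begin{equation}\label{zc}
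z\le c:=\sup\{b\ge0:\psi \mbox{ is affine on } [0,b]\}.
\end{equation}

\textit{Step 4. We have $Z=\{0,1\}$.}
Suppose not. By (\ref{O}), $\psi$ does not vanish identically on $[0,1]$, so $c<1$. We claim that $z=0$.

This is clear if $c=0$. Otherwise $\psi(s)=s\sigma$ on $[0,c]$ for some $\sigma\in E$. By (\ref{zc}), $z(t,x)=z(0,x-\sigma t)$, and $z$ takes values in $Z\cap[0,c]$, where $\varphi(s)=s\sigma$. Let $b\in Z\cap(0,c]$. By (\ref{H}),
$$
\xi:=\sigma-\varphi'(b)\ne0.
$$
In particular, $b$ is not a limit of smaller points of $Z$. Hence $\one_{\{z>k\}}=\one_{\{z\ge b\}}=:\chi$ for all $k<b$ close to $b$.

In $\R\times\Omega$ we have $w=z$ and $\varphi(w)=w\sigma$. There inequality (\ref{entr}) for the original flux $\varphi$ reduces to
$$
(\varphi(k)-k\sigma)\cdot\nabla\chi\ge0.
$$
Dividing by $b-k$ and letting $k\uparrow b$, we find that $\xi\cdot\nabla\chi\ge0$ in $\R\times\Omega$.

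Next, $(\varphi(s)-\varphi(b))\cdot\nabla V=\varphi(s)\cdot\nabla V\ge0$ for $s$ on both sides of $b\in(0,1)$. Hence $\varphi'(b)\in E$, and so $\xi\in E$. Thus $\Omega$ is a union of lines parallel to $\xi$, along which $\chi$ is nondecreasing. But $\chi$ is integrable in $x$ and vanishes outside $\Omega$, so $\chi=0$. Since $b\in Z\cap(0,c]$ was arbitrary, $z=0$.

By (\ref{sym}), also $(1-w)V=0$. Hence $w=V$, contrary to Step~1.

\medskip
\textit{Step 5. Conclusion.}
By Steps 2 and 4, $w$ takes only the values $0$ and $1$. Then $\varphi(w)=0$, so $w$ is stationary. It is a shock $W\ne V$ with $W-V\in L^1$. By (\ref{sym}) we may assume that $W=1$ and $V=0$ in a neighborhood of some point $y$. We will show that the corresponding bump of $u(t_j)$ persists, which contradicts (\ref{toU}).

First, the set $G=(y+K)\cap\overline\Omega$ is bounded. To see this, take $e\in\Int K$ so small that $W=1$ a.e. on $y-e+K$. The set $Q=(-\Int K)\cap(-e+\Int K)$ is open, bounded and nonempty. For every $x\in G$ we have $x+Q\subset\Omega\cap(y-e+K)$, and the latter set has finite measure because $W-V=1$ on it. So $G$ cannot be unbounded.

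Choose $\Lambda$ so large that $\nu\cdot(x-y)<\Lambda$ on $G$. The compact set
$$
\Sigma=\{x\in y+K:\nu\cdot(x-y)=\Lambda\}
$$
does not meet $\overline\Omega$. Since the fronts are uniformly Lipschitz, for large $j$ we have $U(x_j+\cdot)=1$ near $\Sigma$, and hence on $\Sigma+K$. Therefore, up to null sets,
$$
A_j:=\{x\in y+K:U(x_j+x)=0\}\subset\Delta:=\{x\in y+K:\nu\cdot(x-y)\le\Lambda\}.
$$
The set $\Delta$ is bounded, and $|A_j|\to|G|>0$.

Let $\ell(t)=\int(U-u(t))^+dx$, a finite nonincreasing function. The function $U_j=U\vee\one_{x_j+y+K}$ is a shock. Hence
$$
\int(U_j-u(t))^+dx=\ell(t)+\int_{A_j}(1-u(t,x_j+x))dx
$$
does not increase. Compare its value at $t=t_j$ with its limit as $t\to+\infty$. By (\ref{toU}) this limit equals $\ell(+\infty)+|A_j|$, so that
$$
|A_j|\le\ell(t_j)-\ell(+\infty)+\int_\Delta(1-u(t_j,x_j+x))dx.
$$
As $j\to\infty$ the right-hand side tends to $0$, because $u(t_j,x_j+\cdot)\to W=1$ in $L^1(\Delta)$. This contradicts $|A_j|\to|G|>0$ and completes the proof.

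\end{document}
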